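\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\sT}{\mathcal T}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Golden points through tangencies of the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kumar and Mukamel's theorem, conjectured by
A.~Wright, that genus two curves with real multiplication of
discriminant $5$ carry marked points which sweep out the closure of a
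complex geodesic in $\M_{2,1}$. The original proof rests on a computer
calculation with an explicit universal correspondence. We replace it
by a count of three intersection points on the theta divisor.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Real multiplication links the geometry of genus two Jacobians to
dynamics on moduli space. Discriminant $5$ is exceptional in this
theory: its eigenforms carry a pair of distinguished points, now
called the golden points. Their existence was predicted by Wright and
established by Kumar and Mukamel \cite{KM}. In this paper we obtain
these points directly from the theta divisor, with no equations for
the curve or for its endomorphisms.

\paragraph{Golden points.}
Let $C$ be a smooth complex projective curve of genus two, set
$\gamma=(1+\sqrt5)/2$ and let $\sO_5=\Z[\gamma]$. Call an endomorphism
$T$ of $\Jac(C)$ \emph{golden} if it is self-adjoint for the Rosati
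involution and $T^2=T+1$. Giving $T$ is the same as giving real
multiplication by $\sO_5$. A \emph{$T$-eigenform} is a nonzero
holomorphic one-form on $C$ which is an eigenvector for $T$. The
central statement concerns a single curve.

\begin{theorem}
\label{thm:point}
Let $T$ be a golden endomorphism of $\Jac(C)$ and let $Z_1+Z_2$ be the
divisor of a $T$-eigenform. Exactly one point $P\in C$ satisfies
\begin{equation}
\label{eqn:golden}
P-Z_1=T(Z_2-Z_1)\quad\text{in }\Jac(C).
\end{equation}
\end{theorem}

\noindent The idea of the proof is as follows. The curve
$x\mapsto Z_1+T(x-Z_1)$ in $\Pic^1(C)$ meets the theta divisor three
times. Two of the intersections occur at $x=Z_1$, where the eigenform
forces a tangency. Comparison with the same curve based at $Z_2$ shows
that the third occurs at $x=Z_2$, and this is Equation
\ref{eqn:golden}.

\paragraph{The marked locus.}
Let $\M_{2,1}$ be the moduli space of pointed genus two curves.
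Following \cite{KM}, we write $\M_{2,1}(\sO_5;L)$ for the set of
$(C,P)\in\M_{2,1}$ such that Equation \ref{eqn:golden} holds for some
golden $T$, some $T$-eigenform and some ordering of its zeros. (The
letter $L$ stands for the difference of the two sides.) A
\emph{complex geodesic} is a holomorphic map from the upper half plane
$\hh$ to moduli space which is locally isometric for the Teichm\"uller
metric. From Theorem \ref{thm:point} we deduce the two statements
\cite[Theorems 2 and 3]{KM} that settle Wright's conjecture.

\begin{theorem}[Kumar--Mukamel]
\label{thm:surface}
The set $\M_{2,1}(\sO_5;L)$ is a closed, irreducible, two-dimensional
subvariety of $\M_{2,1}$.
\end{theorem}

\begin{theorem}[Kumar--Mukamel]
\label{thm:geodesic}
Some complex geodesic $f:\hh\to\M_{2,1}$ satisfies
$\overline{f(\hh)}=\M_{2,1}(\sO_5;L)$.
\end{theorem}

\paragraph{Prior work on golden points.}
Theorem \ref{thm:point} is equivalent to the key proposition of
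\cite[Section 7]{KM}. The proof there starts from the Elkies--Kumar
model of the Hilbert modular surface. A correspondence inducing $T$ on
the universal family is found by numerical sampling and interpolation,
and is certified by computer algebra. A further machine calculation
verifies Equation \ref{eqn:golden} on the generic curve, and the
general case follows by specialization. Section \ref{sec:tangencies}
replaces all of these steps. We neither use nor rederive the explicit
equations of \cite{KM}. Our passage from Theorem \ref{thm:point} to
Theorems \ref{thm:surface} and \ref{thm:geodesic}, including the use
of the Kobayashi metric, follows theirs and is given in full.

A second proof of Wright's conjecture was announced in \cite{KM} as
part of the work of Eskin, McMullen, Mukamel and Wright \cite{EMMW},
which builds invariant loci from dihedral covers of the sphere. No
auxiliary covers are needed here. Apisa \cite{Ap} showed that the
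golden points and the Weierstrass points are the only periodic points
on primitive translation surfaces of genus two.

The ingredients of our argument are well known. M\"oller and Zagier
\cite{MZ} detect zeros of eigenforms by differentiating the theta
function in an eigendirection. The intersection number of the theta
divisor with its image under an endomorphism is used in
\cite[Section 3]{KM}, following van Wamelen, to bound degrees in
interpolation. Curves meeting the theta divisor three times also
underlie Humbert's conic criterion for discriminant $5$ (see
\cite{BW}). To our knowledge these facts have not previously been
combined to produce the golden points.

\paragraph{Outline.}
Section \ref{sec:background} records two classical formulas for
pulling back the theta divisor. We prove Theorem \ref{thm:point} in
Section \ref{sec:tangencies}, and Theorems \ref{thm:surface} and
\ref{thm:geodesic} in Section \ref{sec:moduli}.

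\section{Background}
\label{sec:background}
This section fixes notation and collects what we need about Jacobians.
The material is standard; see \cite[Chapters 5 and 11]{BL}.

\paragraph{The theta divisor.}
Let $K$ be the canonical class of $C$ and $\eta$ its hyperelliptic
involution. By Riemann--Roch, distinct points of $C$ are not linearly
equivalent, and $|K|$ is the only pencil of degree two. We identify
$\Jac(C)$ with $\Pic^0(C)$, and we identify $C$ with the smooth curve
$\Theta\subset\Pic^1(C)$ of effective classes. Restriction to $\Theta$
identifies the translation invariant holomorphic one-forms on
$\Pic^1(C)$ with the space $\Omega(C)$ of holomorphic one-forms on
$C$. We give $\Omega(C)$ the Hermitian norm
$\|\omega\|^2=\frac i2\int_C\omega\wedge\overline\omega$.

\paragraph{Endomorphisms.}
An endomorphism $T$ of $\Jac(C)$ acts on $\Omega(C)$ by pullback, and
its Rosati adjoint $T^\dagger$ acts by the Hermitian adjoint of $T^*$.
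Hence a golden $T$ has an orthonormal basis of eigenforms, with
eigenvalues in $\{\gamma,1-\gamma\}$. Both values occur, because twice
the trace of $T^*$ is the trace of $T$ on $H_1(C,\Z)$, which is an
integer.

\paragraph{Pulling back the theta divisor.}
Let $T$ be golden, fix $a\in\Pic^1(C)$ and $x_0\in C$, and consider
\[ \phi:C\to\Pic^1(C),\qquad \phi(x)=a+T(x-x_0). \]
Note that $\phi^*\omega=T^*\omega$ for every $\omega\in\Omega(C)$. For
$b\in\Jac(C)$, the divisor classes $\phi^*\Theta$ and
$(\phi+b)^*\Theta$ on $C$ satisfy
\begin{align}
\deg\phi^*\Theta&=3,\label{eqn:degree}\\
(\phi+b)^*\Theta-\phi^*\Theta&=-Tb.\label{eqn:translate}
\end{align}

To obtain Equation \ref{eqn:degree}, recall that the Chern class of
$\Theta$ is represented by
$\frac i2\sum_j\omega_j\wedge\overline\omega_j$ for any orthonormal
basis $\omega_1,\omega_2$ of $\Omega(C)$. A basis of eigenforms gives
$\deg\phi^*\Theta=\sum_j\|T^*\omega_j\|^2=\gamma^2+(1-\gamma)^2=3$.

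For Equation \ref{eqn:translate}, let $t_b$ denote translation by $b$
and let $\lambda(b)=t_b^*\Theta-\Theta$. This class is translation
invariant, so it may be regarded as a class on either $\Pic^1(C)$ or
$\Jac(C)$. The map $\lambda$ is the principal polarization, and
$T^*\lambda(b)=\lambda(T^\dagger b)$ by the definition of the Rosati
involution. Autoduality of the Jacobian \cite[Section 11.3]{BL} says
that $\lambda(b)|_C=-b$. (To check the sign, note that $x+b$ is
effective exactly when $K-b-x$ is, so that $t_b^*\Theta$ cuts out the
class $K-b$ on $C$.) The left side of Equation \ref{eqn:translate} is
therefore
$\phi^*\lambda(b)=\lambda(T^\dagger b)|_C=-T^\dagger b=-Tb$.

\section{Tangencies at eigenform zeros}
\label{sec:tangencies}
We now apply these two formulas to maps based at the zeros of an
eigenform.

\begin{proof}[Proof of Theorem \ref{thm:point}]
A class of degree one contains at most one point, so we need only show
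that $Z_1+T(Z_2-Z_1)$ lies on $\Theta$. This is clear if $Z_1=Z_2$, so
assume $Z_1\neq Z_2$. Let $\omega$ be the eigenform and
$\mu\in\{\gamma,1-\gamma\}$ its eigenvalue. For $j=1,2$, set
\[ \phi_j(x)=Z_j+T(x-Z_j), \]
so that $\phi_j(Z_j)=Z_j$ and $\phi_j^*\omega=\mu\omega$. The image of
$\phi_j$ is not contained in $\Theta$, for otherwise $\phi_j$ would be
a self-map of $C$ of irrational degree
$\|\phi_j^*\omega\|^2/\|\omega\|^2=\mu^2$. By Equation
\ref{eqn:degree}, $\phi_j^*\Theta$ is an effective divisor of degree
three.

The restriction of $\omega$ to $\Theta$ vanishes at $Z_j$, so the
tangent line to $\Theta$ at $Z_j$ is the kernel of $\omega$. Since
$\phi_j^*\omega=\mu\omega$ also vanishes at $Z_j$, the derivative of
$\phi_j$ at $Z_j$ takes values in this line. Thus $\phi_j$ is tangent
to $\Theta$ at $Z_j$, and as divisors
\[ \phi_j^*\Theta=2Z_j+Q_j\quad\text{for some }Q_j\in C. \]

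The difference $\phi_2-\phi_1$ is the constant $(1-T)(Z_2-Z_1)$. Since
$-T(1-T)=1$, Equation \ref{eqn:translate} gives
$(2Z_2+Q_2)-(2Z_1+Q_1)\sim Z_2-Z_1$, that is,
\[ Z_1+Q_1\sim Z_2+Q_2. \]
If these two divisors are equal, then $Q_1=Z_2$ because $Z_1\ne Z_2$.
If they are different, they span a pencil of degree two. Then
$Z_1+Q_1\sim K\sim Z_1+Z_2$, and again $Q_1=Z_2$. Hence
$\phi_1(Z_2)=Z_1+T(Z_2-Z_1)$ lies on $\Theta$.
\end{proof}

\begin{remark}
The golden ratio is used in two essential ways. The identity
$\gamma^2+(1-\gamma)^2=3$ leaves a single intersection point after the
tangency, and the identity $\gamma(1-\gamma)=-1$ locates it.
\end{remark}

\section{Golden points over moduli space}
\label{sec:moduli}
It remains to let the curve vary. We use three standard results, all
of which are also used in \cite{KM}.
\begin{enumerate}
\item[(a)] Principally polarized abelian surfaces with a golden
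  endomorphism are parametrized by a Hilbert modular surface. It is an
  irreducible quasi-projective surface, finite over the moduli space
  of principally polarized abelian surfaces \cite[Chapter IX]{vdG}.
  Jacobians form a nonempty Zariski open subset $Y$. By Torelli's
  theorem, $Y$ parametrizes the pairs $(C,T)$ and the map $Y\to\M_2$
  is finite.
\item[(b)] The space $E$ of pairs $(C,\omega)$, with $\omega$ a unit
  norm eigenform for some golden endomorphism, is invariant under
  $\SL_2(\R)$ and contains a dense orbit \cite{Mc1,Mc2}.
\item[(c)] On the Teichm\"uller spaces $\sT_2$ and $\sT_{2,1}$, the
  Teichm\"uller metric is the Kobayashi metric \cite{Ro},
  \cite[Chapter 7]{Ga}. In particular, holomorphic maps among $\hh$,
  $\sT_{2,1}$ and $\sT_2$ do not increase distances.
\end{enumerate}

\paragraph{Marking the golden point.}
Given $(C,T)\in Y$, let $Z_1+Z_2$ be the divisor of a $T$-eigenform
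with eigenvalue $\gamma$, and let $P$ be the point supplied by Theorem
\ref{thm:point}. Exchanging $Z_1$ and $Z_2$ replaces $P$ by the class
$Z_2+T(Z_1-Z_2)=K-P$, which is the point $\eta(P)$. Since $(C,P)$ and
$(C,\eta(P))$ are isomorphic, we have a well-defined map
\[ s:Y\to\M_{2,1},\qquad s(C,T)=(C,P). \]

\begin{proposition}
\label{prop:image}
The image of $s$ is $\M_{2,1}(\sO_5;L)$.
\end{proposition}
\begin{proof}
The image consists of the solutions of Equation \ref{eqn:golden} for
which the eigenvalue is $\gamma$. A $T$-eigenform with eigenvalue
$1-\gamma$ has eigenvalue $\gamma$ for the golden endomorphism $1-T$.
It gives no further solutions, since
$Z_1+T(Z_2-Z_1)=Z_2+(1-T)(Z_1-Z_2)$.
\end{proof}

\paragraph{Families.}
Consider an algebraic or holomorphic family of triples $(C,T,Z)$ over
a reduced base, where $Z$ is a zero of the $T$-eigenforms with
eigenvalue $\gamma$. Then $P=Z+T(\eta(Z)-Z)$ is a section of the
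relative $\Pic^1$. By Theorem \ref{thm:point} it takes values in the
embedded family of curves. So $(C,P)$ is an algebraic, respectively
holomorphic, family of pointed curves.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Adding a level three structure and a choice of the zero $Z$ gives a
finite surjective morphism $q:B\to Y$, where $B$ is reduced and
carries a family of triples as above. Hence $s\circ q:B\to\M_{2,1}$ is
a morphism. It is finite, because its composition with
$\M_{2,1}\to\M_2$ is finite by (a). Its image $s(Y)$ is therefore a
closed subvariety of dimension two.

The map $q$ is a closed surjection in both the Zariski and the
Euclidean topologies, so $s$ is continuous in both. Since $Y$ is
irreducible, so is $s(Y)$. Proposition \ref{prop:image} completes the
proof.
\end{proof}

\paragraph{Lifting geodesics.}
Each $(C,\omega)\in E$ determines a unique golden $T$ with
$T^*\omega=\gamma\omega$. Indeed, $T$ must act on $H^1(C,\R)$ by
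$\gamma$ on the plane spanned by $\re\omega$ and $\im\omega$, and by
$1-\gamma$ on its symplectic complement. This description shows that
the resulting surjection $E\to Y$ is continuous.

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
By (b), we may choose $(C,\omega)\in E$ with dense orbit. For
$\tau\in\hh$, let $(C_\tau,\omega_\tau)$ be the translation surface
defined by the form $\re\omega+\tau\im\omega$. These surfaces vary
holomorphically and, up to scaling of the form, they make up the orbit
of $(C,\omega)$. The map $\tau\mapsto C_\tau$ is the Teichm\"uller
disk of $\omega$, a holomorphic isometric embedding $\hh\to\sT_2$.

By (b), each $\omega_\tau$ is an eigenform, and the associated pairs
$(C_\tau,T_\tau)$ are dense in $Y$. The plane spanned by
$\re\omega_\tau$ and $\im\omega_\tau$ does not depend on $\tau$. Thus
the $T_\tau$ are constant on cohomology and form a holomorphic family.
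The zeros of $\omega_\tau$ have constant multiplicities and $\hh$ is
simply connected, so we can choose a zero $Z_\tau$ holomorphically.
This yields a holomorphic family of pointed curves
$(C_\tau,P_\tau)=s(C_\tau,T_\tau)$ over $\hh$, and hence a holomorphic
lift $F:\hh\to\sT_{2,1}$ of the Teichm\"uller disk. By (c),
\[
d_{\hh}(\tau,\tau')\ \ge\ d_{\sT_{2,1}}\big(F(\tau),F(\tau')\big)
\ \ge\ d_{\sT_2}(C_\tau,C_{\tau'})\ =\ d_{\hh}(\tau,\tau').
\]
So $F$ is isometric, and its projection $f:\hh\to\M_{2,1}$ is a
complex geodesic. Because $s$ is continuous, $f(\hh)$ is dense in
$s(Y)=\M_{2,1}(\sO_5;L)$, and this set is closed by Theorem
\ref{thm:surface}.
\end{proof}

\begin{remark}
The lift $F$ exists and is isometric for every $(C,\omega)\in E$,
whether or not its orbit is dense. The extremal map
$(C,P)\to(C_\tau,P_\tau)$ therefore has the same dilatation as the
affine map $C\to C_\tau$, and the two coincide by Teichm\"uller's
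uniqueness theorem. So affine deformations carry golden points to
golden points, which is the form of the result used in \cite{Ap}.
\end{remark}

\end{document}
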